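\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Generic hyperbolic monopoles]{Generic hyperbolic monopoles are determined by their asymptotic values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every compact connected gauge group and every mass,
almost every hyperbolic monopole is determined by its asymptotic value.
The restriction of that value to any open subset of the sphere at
infinity is already enough.
\end{abstract}
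\maketitle

\section{Introduction}
\label{sec:intro}

A monopole with compact gauge group $G$ consists of a connection $A$
and a Higgs field $\Phi$ that solve the Bogomolny equation
$d_A\Phi=*F_A$.  At large distances $\Phi$ approaches the adjoint
orbit of an element $\xi$, the mass, and $A$ approaches a connection on
the sphere at infinity $S^2_\infty$ whose structure group is the
centraliser of $\xi$.  This limiting connection is the asymptotic value
of the monopole.  Over Euclidean space it records only the charges.
Over hyperbolic space $\H^3$ it varies with the monopole, and the
conjecture studied by Norbury in \cite{NorAsy} is that it determines the
monopole, for all gauge groups and all masses.

For $SU(2)$ the conjecture is true.  Braam and Austin \cite{BrAu}
proved it for the masses that come from circle invariant instantons.
Norbury \cite{NorBou}, and Murray, Norbury and Singer \cite{MNS}, proved
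it for every mass, by showing that the asymptotic value determines the
spectral curve.  Chan \cite{Chan} extended the method of Braam and
Austin to $SU(n)$ with integral mass and maximal symmetry breaking.
For general $G$ the results of \cite{NorAsy} concern small masses.
Murray and Singer \cite{MuSi} recover $SU(n)$ monopoles of any mass
from the asymptotic value together with further boundary data.

Higher rank brings a difficulty that is absent for $SU(2)$.  There is
now one spectral curve for each node of the Dynkin diagram at which the
symmetry is broken.  As Murray \cite{Mur} found in the Euclidean case,
the intersection points of the curves at adjacent nodes are of two
types, and the reconstruction of the monopole uses the type of each
point.  The asymptotic value gives the curves, but it gives no evident
way to read off the types.  We will show that it nevertheless determines
them for almost all monopoles.

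The parameter space of monopoles of mass $\xi$ is the space of
holomorphic maps from the two-sphere to the orbit of $\xi$.  It has one
component for each charge, and each component is a complex manifold.

\begin{Theorem}\label{th:main}
Let $G$ be a compact connected Lie group and let $\xi$ be any mass.
Each component of the parameter space of hyperbolic monopoles contains a
closed subset of measure zero with the following property.  Suppose that
$(A,\Phi)$ lies outside this subset, and that $(A',\Phi')$ is any
monopole of mass $\xi$ whose asymptotic value is isomorphic to that of
$(A,\Phi)$ over some non-empty open subset of $S^2_\infty$.  Then the
two monopoles are gauge equivalent.
\end{Theorem}
Remarks: (i) The mass need not be small, integral or regular.  The second
monopole is not assumed to be generic or to be close to the first.

(ii) The exceptional subset cannot be dispensed with, as we show in
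Section~\ref{sec:red}.  We do not determine it exactly.

The proof also answers a question raised at the end of
\cite[Section 4]{NorAsy}.

\begin{Theorem}\label{th:compact}
Consider a set of hyperbolic monopoles whose masses are bounded and
define the same flag manifold.  If the curvatures of their asymptotic
values are uniformly bounded, then their holomorphic maps form a
relatively compact set.
\end{Theorem}

Section~\ref{sec:hol} sets up the scattering construction.  In
Section~\ref{sec:spec} we show that a monopole with no very degenerate
spectral line is determined by its asymptotic value and the types of its
intersection points.  In Section~\ref{sec:bub} we prove
Theorem~\ref{th:compact}, and we show that the types are forced when all
of the charge at one node moves off to infinity.  Section~\ref{sec:app}
shows that the scattering data depend real analytically on the
holomorphic map.  In Section~\ref{sec:gen} we use this to carry
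uniqueness from the end of the parameter space to almost all of it.
Section~\ref{sec:com} returns to Euclidean monopoles.

\section{Reducible monopoles.}\label{sec:red}
In this section we give an elementary example that explains the form of
Theorem~\ref{th:main}.  Fix an origin $o\in\H^3$.  For each positive
mass there is a charge one $SU(2)$ monopole that is spherically
symmetric about $o$.  Its Higgs field vanishes at $o$.  Its asymptotic
value is the rotation invariant connection on $\O(-1)\oplus\O(1)$,
whatever the mass.  Adding a constant scalar to the Higgs field gives,
for any $a>b$, a $U(2)$ monopole ${\sf M}_{a,b}$ for which $-\ii\Phi$ has
eigenvalues $a,b$ at infinity.  The $SU(4)$ monopoles
\[ {\sf M}_{3,-3}\oplus{\sf M}_{1,-1}\qquad\text{and}\qquad
{\sf M}_{3,-1}\oplus{\sf M}_{1,-3}\]
have the same mass and the same asymptotic value.  They are not gauge
equivalent, since at $o$ the first has $\Phi=0$ and the second has
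$-\ii\Phi={\rm diag}(1,1,-1,-1)$.

The eigenvalues at infinity are distinct integers, and rescaling them
does not change the two holomorphic maps.  So the uniqueness statements
in \cite{Chan} and \cite[Theorem 1]{NorAsy} also need to exclude some
monopoles.  We make no use of those statements.

\section{Holomorphic maps.}\label{sec:hol}
In this section we fix notation and recall how scattering produces a
holomorphic map.

Let $K$ be the centraliser of $\xi$, and let $(r,z)$ be polar
coordinates about $o$.  We use the boundary conditions of
\cite[Section 3]{NorAsy}.  A monopole of mass $\xi$ is a smooth solution
on a principal $G$-bundle $E$ which, for large $r$, is identified with
the bundle induced from a $K$-bundle $E_\infty\to S^2_\infty$ with
connection $A_\infty$.  For some $0<c\le1$, the field $\Phi-\xi$ and the
components of $A-A_\infty$ in the coordinates $r,z,\bar z$ are
$O(e^{-cr})$, and so are their derivatives.  These conditions do not
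depend on the choice of $o$.  The asymptotic value is
$(E_\infty,A_\infty)$.

The central part of $\Phi$ is harmonic, hence constant, so the central
part of $A$ is flat.  Connections over $\H^3$, or over a disc in
$S^2_\infty$, depend only on the Lie algebra of the structure group.  We
may therefore assume that $G$ is simply connected.

Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G^c$ that
is inversion on $G$, and put $m=-\ii\xi$.  Let $L=K^c$, and let $U$ be
the group whose Lie algebra is the sum of the positive eigenspaces of
$\ad m$.  Put $P=LU$, $U^-=U^*$ and $P^-=P^*$.  Let $C$ be the identity
component of the centre of $K$.  Choose a maximal torus $T=T^*$ of $L$
and simple roots $\alpha_l$ with $\alpha_l(m)\ge0$, and let $I$ be the
set of nodes with $\alpha_l(m)>0$.  The roots $\alpha_i$, $i\in I$,
define an isogeny $C^c\to(\C^*)^I$.  Let $V_l$ be the fundamental
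representations, with highest weights $\omega_l$ and unit highest weight
vectors $v_l$.  Then $G/K=G^c/P$ embeds in $\prod_{i\in I}\P(V_i)$.

The scattering equation along an oriented unit speed geodesic is
\begin{equation}\label{eq:scat}
(\nabla_t-\ii\Phi)g=0 ,
\end{equation}
where $g$ is a section of the complexified bundle $E^c$.  We will use the
following form of Levinson's theorem.

\begin{lemma}\label{th:lev}
Let $R:[0,\infty)\to{\mathfrak g}^c$ be integrable.  The equation
$\dot g=(-m+R)g$ has a solution in $G^c$ with $g(t)e^{mt}\to1$, unique
up to right multiplication by $U$.  Locally in $R\in L^1$ it can be
chosen so that $ge^{mt}-1\in C_0[0,\infty)$ depends holomorphically on $R$.
\end{lemma}
\begin{proof}
Put $ge^{mt}=\exp Y$.  The equation becomes
\[ \dot Y+[m,Y]=\frac{\ad Y}{e^{\ad Y}-1}R .\]
The left hand side has a right inverse $L^1[t_0,\infty)\to
C_0[t_0,\infty)$ with norm independent of $t_0$: integrate from $t_0$ on
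the positive eigenspaces of $\ad m$ and from $\infty$ on the others.
For large $t_0$ the contraction mapping theorem gives a solution that is
holomorphic in $R$, and we continue it back to $t=0$.  Two solutions
differ by a constant $h$ with $e^{-mt}he^{mt}\to1$, that is by $h\in U$.
\end{proof}

Let $\gamma$ be the ray from $x\in\H^3$ to $z\in S^2_\infty$, and let
$e$ be a point of $E^c_\infty$ over $z$.  By the lemma there is a
solution $g$ of (\ref{eq:scat}) along $\gamma$ with $g(t)e^{mt}\to e$.
Define
\[ J(x,e)=g(0)U\in E^c_x/U .\]
The boundary conditions show that $J$ is smooth, and we have
\begin{equation}\label{eq:J}
J(x,el)=J(x,e)l\quad(l\in L),\qquad J(\gamma(t),e)=g(t)e^{mt}U .
\end{equation}
To compute $J$ we may use any gauge near a boundary point in which
$|A|+|\Phi-\xi|$ decays exponentially, in the hyperbolic norm.  Indeed a
change between two such gauges has exponentially decaying derivative, so
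it extends continuously to the boundary, with values in $K$.

In polar coordinates about any point $x$ the Bogomolny equation implies
\begin{equation}\label{eq:comm}
[\nabla_{\bar z},\nabla_r-\ii\Phi]=0 .
\end{equation}
The connection $A_\infty$ makes $E^c_\infty$ a holomorphic bundle.  Let
$e(z)$ be a local holomorphic section and let $g(r,z)$ be a smooth family
of the solutions above.  By (\ref{eq:comm}), $\eta=g^{-1}\nabla_{\bar
z}g$ is independent of $r$.  Also $e^{-mr}\eta e^{mr}\to
e^{-1}\nabla_{\bar z}e=0$, so $\eta$ lies in the Lie algebra of $U$.
Setting $r=0$, we find that $J(x,e(z))$ is holomorphic in $z$.  In
particular $z\mapsto J(x,e)P$ is a holomorphic map to $E^c_x/P$.  A
unitary frame at $x$ turns it into a map to $G^c/P$, which we call the
holomorphic map at $x$.

\begin{theorem}[\cite{JNoDeg}; see {\cite[Theorem 3.1]{NorAsy}}]\label{th:JN}
The holomorphic map at $o$ gives a bijection between isomorphism
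classes of monopoles of mass $\xi$ framed at $o$ and holomorphic maps
$f:\P^1\to G^c/P$.
\end{theorem}

The charge $k=(k_i)_{i\in I}$ consists of the degrees of the components
of $f$ in the spaces $\P(V_i)$.  The maps of charge $k$ form a complex
manifold $\Hol_k$, which is connected \cite{Tho}.  The line bundle
associated to $E^c_\infty$ by the character $\omega_i$ is the pull-back
of the tautological bundle of $\P(V_i)$.  So it is isomorphic to
$\O(-k_i)$, and the asymptotic value determines the charge.

\section{Spectral curves.}\label{sec:spec}
In this section we identify what the asymptotic value says about
scattering along complete geodesics, and what has to be added to it to
recover the monopole.

An oriented geodesic is given by its final and initial points $(z,w)$.
The space $Z$ of oriented geodesics is thus the complement of the
diagonal in $Q=\P^1\times\overline{\P^1}$, where the bar means that
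holomorphic functions on $Q$ are antiholomorphic in $w$.  The geodesics
through a point $x$ form a holomorphic sphere $Z_x$.  Distinct spheres
meet transversally, so a smooth function on an open subset of $Z$ is
holomorphic as soon as it is holomorphic along every $Z_x$.

Let $x$ lie on the geodesic $(z,w)$, and let $e,e'\in E^c_\infty$ lie
over $z,w$.  Put
\[ M(x;e',e)=J(x,e')^*J(x,e)\in U^-\backslash G^c/U .\]
If $g$ and $g'$ solve (\ref{eq:scat}) for opposite orientations of a
geodesic, then $g'^*g$ is constant.  So by (\ref{eq:J}), moving $x$ a
distance $t$ conjugates $M$ by $e^{-mt}$.

Let $V^+$ be the direct sum, over all nodes $l$, of the top eigenspaces
of $m$ in $V_l$.  It is a faithful representation of $L$.  Let
$\Psi(e',e)\in{\rm End}(V^+)$ be the compression of $M(x;e',e)$ to
$V^+$.  It does not depend on $x$, and
$\Psi(e'l',el)=l'^*\Psi(e',e)l$.  When $M\in U^-LU$, the endomorphism
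$\Psi$ is the component of $M$ in $L$.  The next lemma extends an
argument given for $SU(2)$ in \cite{NorBou,MNS}.

\begin{lemma}\label{th:ext}
In local holomorphic frames of $E^c_\infty$, the function $\Psi$ is
holomorphic on $Z$ and extends holomorphically across the diagonal, where
$\Psi(e,e)=e^*e$.  Hence the asymptotic value determines $\Psi$.
\end{lemma}
\begin{proof}
Section~\ref{sec:hol} shows that $\Psi$ is holomorphic along each $Z_x$.
Let $z$ and $w$ be close, and measure $t$ from the point $x$ of the
geodesic nearest to $o$.  In a local trivialisation of $E_\infty$,
equation (\ref{eq:scat}) is $\dot g=(-m+R)g$ with $|R|\le{\rm
const}\,|z-w|^ce^{-c|t|}$.  By Lemma~\ref{th:lev}, $J(x,e)$ approaches
$eU$ and $J(x,e')$ approaches $e'U$ as $z$ and $w$ come together.  So
$\Psi$ extends continuously, with the stated value.  The extension is
holomorphic by the removable singularity theorem in each variable.
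Finally, a holomorphic function of $(z,\bar w)$ is determined by its
values on $z=w$, and $Q$ is connected.
\end{proof}

Fix $z_0\in S^2_\infty$ and a unitary frame $e_0\in E_\infty$ over $z_0$.
Define
\[ D(z)=\Psi(e_0,e)\Psi(e_0,e)^*\in{\rm End}(V^+),\]
where $e$ is any unitary frame over $z$.  This is a matrix form of
Calabi's diastasis \cite{Cal}.  It is unchanged if $e_0$ is multiplied by
an element of $C$.

\begin{lemma}\label{th:dia}
For two monopoles of mass $\xi$ with unitary frames $e_0,e_0'$ over
$z_0$, the following are equivalent.

(a) There is an isomorphism of asymptotic values that takes $e_0$ to $e_0'$.

(b) There is such an isomorphism over a neighbourhood of $z_0$.

(c) $D=D'$.
\end{lemma}
\begin{proof}
Clearly (a) implies (b).  If (b) holds, then $\Psi=\Psi'$ near
$(z_0,z_0)$ by Lemma~\ref{th:ext}, so $D=D'$ near $z_0$.  In a holomorphic
frame $e(z)$ we have $D=\Psi(e_0,e)\Psi(e,e)^{-1}\Psi(e,e_0)$.  Thus $D$
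is real analytic, and (c) follows.

Assume (c).  Off a finite set not containing $z_0$ there are unique
holomorphic sections $e(z)$, $e'(z)$ with
$\Psi(e_0,e(z))=1=\Psi'(e_0',e'(z))$.  They satisfy $e^*e=D^{-1}=e'^*e'$.
So $e\mapsto e'$ is a holomorphic and unitary isomorphism that takes
$e_0$ to $e_0'$.  Being unitary it extends over the finite set, and
being holomorphic and unitary it preserves the connections.
\end{proof}

For $i\in I$, identify the line bundle of $\omega_i$ with $\O(-k_i)$.
Then $J(x,\cdot)v_i$ becomes a homogeneous polynomial $\phi_i(x,z)$ of
degree $k_i$ in $z\in\C^2$.  It takes values in the fibre at $x$ of the
bundle associated to $V_i$, and it vanishes only at $z=0$.  The
corresponding entry of $\Psi$ is a polynomial $\psi_i$ of bidegree
$(k_i,k_i)$ in $(z,\bar w)$, with
\begin{equation}\label{eq:psi}
\psi_i(z,w)=\langle\phi_i(x,z),\phi_i(x,w)\rangle\quad\text{for $x$ on the
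geodesic }(z,w).
\end{equation}
The positive function $\psi_i(z,z)$ is the Hermitian metric at infinity.
From now on we represent points of $S^2_\infty$ by unit vectors in $\C^2$
and normalise so that $\max\psi_i(z,z)=1$.  The spectral curve
$S_i\subset Z$ is the divisor of $\psi_i$.  Both $\psi_i$ and $S_i$
depend only on the asymptotic value.

We recall the Bruhat decomposition.  Each double coset of $P^-$ and $P$
has the form $P^-sP$ for a unique shortest element $s$ of the Weyl group.
Its codimension is the length of $s$, and its closure adds only cosets of
greater length.  For $i\in I$, the function $\Delta_i(g)=\langle
gv_i,v_i\rangle$ vanishes on $P^-sP$ if the simple reflection $s_i$
occurs in $s$, and is nowhere zero on it otherwise.

We call the element $s$ with $M\in P^-sP$ the {\em position} of the
monopole along the geodesic.  Reversing the geodesic inverts the
position.  We call a monopole {\em tame} if all of its positions have
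length at most two.  The positions that can then occur are $1$, $s_i$
and $s_is_j$, with $i\ne j$ in $I$.  The spectral curves determine the
position of a tame monopole except at points of $S_i\cap S_j$ with $i,j$
adjacent, where it can be $s_is_j$ or $s_js_i$.  These are the two types
of the introduction.

\begin{lemma}\label{th:finite}
If a monopole is tame and $i,j\in I$ are adjacent, then $S_i\cap S_j$ is
finite.
\end{lemma}
\begin{proof}
The two types divide $S_i\cap S_j$ into two disjoint closed sets that
are exchanged by reversal.  A common irreducible component would lie in
one of them, and so would be disjoint from its reverse.  But it misses
the diagonal, so both of its degrees are positive, and it meets every
curve in $Q$.
\end{proof}

The following proposition is a version of the reconstruction from
spectral data in \cite{Mur,HuMu,MuSi}.  It allows singular and
non-reduced curves and any symmetry breaking.

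\begin{proposition}\label{th:recon}
Suppose that two tame monopoles of mass $\xi$ have the same asymptotic
value $(E_\infty,A_\infty)$ and the same position along every geodesic.
Then there is a gauge equivalence between them whose value at infinity
is a constant in $C$.
\end{proposition}
\begin{proof}
The solutions of (\ref{eq:scat}) form a holomorphic principal
$G^c$-bundle ${\mathcal E}\to Z$, and evaluation at $x$ is a holomorphic
trivialisation over $Z_x$ \cite{Hit,Ati}.  We will construct an
isomorphism ${\mathcal E}\to{\mathcal E}'$, where primes refer to the
second monopole.

{\em Step 1: an isomorphism away from the spectral curves.}  Work over a
small open subset of $Z$.  Choose upper half-space coordinates
$x=(\zeta,h)$ in which the end-points are finite, and put
$\tau=\log(h/(z-\zeta))$.  This function increases at unit rate along each
geodesic and is holomorphic on each $Z_x$.  For holomorphic sections
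$e(z)$ and $\tilde e(w)$ of $E^c_\infty$, consider
\[ J(x,e)e^{-m\tau},\qquad (J(x,\tilde e)^*)^{-1}e^{-m\tau}.\]
By (\ref{eq:J}) these are sections of ${\mathcal E}/U$ and ${\mathcal
E}/U^-$.  They are holomorphic along each $Z_x$, hence holomorphic.  Lift
them to holomorphic frames $g_+,g_-$ of ${\mathcal E}$, and put
$F=g_-^{-1}g_+$.  Then $F$ represents $e^{m\tau}Me^{-m\tau}$.

Off the spectral curves we have $F=u^-\Psi u$, with $u^-\in U^-$ and
$u\in U$ meromorphic.  The frame $g_0=g_+u^{-1}$ is independent of the
lifts.  Do the same for the second monopole, with the same $e,\tilde e,\tau$,
and recall that $\Psi'=\Psi$.  For a holomorphic function $\kappa$ with
values in $C^c$, let $\Theta_\kappa$ be the isomorphism that takes $g_0$ to
$g_0'\kappa$.  Other choices of $e,\tilde e,\tau$ multiply $g_0$ and $g_0'$
by the same element of $L$, so they do not change $\Theta_\kappa$.

Fix $p\in Z$, and let $\O$ and ${\mathcal K}$ denote the holomorphic and
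meromorphic germs at $p$.  The group $L(\O)$ acts by conjugation on
$U({\mathcal K})/U(\O)$.  Since
$\Theta_\kappa(g_+)=g_+'u'^{-1}\kappa u$, the isomorphism $\Theta_\kappa$
extends over $p$ exactly when $\kappa\cdot[u]=[u']$.  The next two steps
prove:

\smallskip
$(*)$ {\em Some $\kappa\in C^c(\O)$ satisfies $\kappa\cdot[u]=[u']$.  An
element $\kappa\in C^c(\O)$ fixes $[u]$ if and only if
$\alpha_i(\kappa)\equiv1\bmod\psi_i$ for all $i\in I$.}
\smallskip

We treat the case where the position at $p$ is $s_is_j$.  For position
$s_i$, omit every factor and condition indexed by $j$ and put $b=1$.
For position $1$ there is nothing to prove.

{\em Step 2: a normal form.}  Let $x_i,y_i,h_i$ be the upper triangular,
lower triangular and diagonal subgroups of the $SL(2,\C)$ at node $i$.
The matrix $\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$ in
this $SL(2,\C)$ is
\[ n_i(a)=x_i(a)n_i(0)=y_i(1/a)h_i(a)x_i(-1/a).\]
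Put $n(a,b)=n_i(a)n_j(b)$ and
$q=-\langle\alpha_i,\alpha_j^\vee\rangle\ge0$.  As $x_i$ commutes with $y_j$,
\[ n(a,b)=\nu^-\delta\nu,\qquad\delta=h_i(a)h_j(b),\qquad
\nu=x_i(-b^q/a)\,x_j(-1/b),\]
where $\nu^-$ lies in the group generated by $y_i$ and $y_j$.  In
particular $\Delta_i(n)=a$ and $\Delta_j(n)=b$.  These two functions
vanish on the codimension two coset $P^-s_is_jP$, so $n$ is a slice
transverse to that coset.  Therefore $F\in P^-(\O)\,n(a,b)\,P(\O)$, where
$a,b\in\O$ are unit multiples of $\psi_i,\psi_j$.

The roots $\alpha_i$ and $s_i\alpha_j$ are linearly independent, so
multiplication of $n(a,b)$ on both sides by $T(\O)$ rescales $a$ and $b$
by arbitrary units.  We may thus use the same $a,b$ for $F'$.  After
changing the lifts $g_\pm$ and $g'_\pm$ we have
\[ F=l_-\,n(a,b)\,l_+,\qquad F'=l'_-\,n(a,b)\,l'_+,\qquad l_\pm,l'_\pm\in L(\O).\]
So $[u]=l_+^{-1}\cdot[\nu]$ and $[u']=l_+'^{-1}\cdot[\nu]$.

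We can now prove the second part of $(*)$.  If $\kappa$ fixes $[\nu]$,
then the coefficients of $x_i$ and $x_j$ in $\nu^{-1}\kappa\nu\kappa^{-1}$
show that $(\alpha_i(\kappa)-1)b^q/a$ and $(\alpha_j(\kappa)-1)/b$ are
holomorphic.  When $q>0$ the germs $a$ and $b$ are coprime, by
Lemma~\ref{th:finite}.  Hence $\alpha_i(\kappa)=1+a\varepsilon$ and
$\alpha_j(\kappa)=1+b\varepsilon'$ with $\varepsilon,\varepsilon'\in\O$.
Conversely, for such $\kappa$,
\[ \nu^{-1}\kappa\nu\kappa^{-1}=x_j(1/b)\,x_i(-\varepsilon b^q)\,x_j(-1/b)\,
x_j(-\varepsilon').\]
This is holomorphic because the generators $X_i,X_j$ of $x_i,x_j$ satisfy
the Serre relation $(\ad X_j)^{q+1}X_i=0$.

{\em Step 3: existence of $\kappa$.}  Put $\mu=l'_+l_+^{-1}$.  The
equality $\Psi=\Psi'$ says that $\delta\mu\delta^{-1}=l_-'^{-1}l_-$ is
holomorphic.  We must show that $\mu$ lies in the subgroup $\Gamma\subset
L(\O)$ that preserves the orbit $C^c(\O)\cdot[\nu]$.

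Let $N^\pm$ be the maximal unipotent subgroups of $L$.  Let $L_0$ be
generated by the groups $SL(2,\C)$ at the nodes outside $I$ that are
adjacent to neither $i$ nor $j$.  Both $L_0$ and $N^-(\O)$ commute with
$\nu$, so they lie in $\Gamma$.  So does $T(\O)$, which acts on $\nu$
through $\alpha_i$ and $\alpha_j$.  Suppose next that $\lambda\in N^+(\O)$
and that $\lambda'=\delta\lambda\delta^{-1}$ is holomorphic.  Since
$\lambda'$ commutes with $\nu^-$, the element
$\nu^{-1}\lambda\nu=n^{-1}\lambda'n$ is holomorphic.  Thus $\lambda$ fixes
$[\nu]$ and lies in $\Gamma$.

It remains to factor $\mu$.  Choose an irreducible representation of $L$
with a lowest weight vector $v$ whose line has stabiliser the parabolic
subgroup $N^-TL_0$.  Every other weight exceeds that of $v$ by a sum of
simple roots of $L$, at least one of which is adjacent to $i$ or $j$.
The component of $\delta\mu\delta^{-1}v$ in such a weight space is
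therefore $a^{-d}b^{-d'}$ times the component of $\mu v$, with
$d,d'\ge0$ and $d+d'>0$.  So these components of $\mu v$ vanish at $p$,
and $\mu(p)\in N^-TL_0$.  It follows that
\[ \mu=\lambda^-t\,\lambda^+l_0,\qquad\lambda^\pm\in N^\pm(\O),\ t\in T(\O),\
l_0\in L_0 .\]
The negative roots of $L$ take holomorphic values on $\delta$, so
$\delta\lambda^-\delta^{-1}$ is holomorphic.  Since $t$ and $l_0$ commute
with $\delta$, so is $\delta\lambda^+\delta^{-1}$.  All four factors
lie in $\Gamma$, and $(*)$ is proved.

{\em Step 4: conclusion.}  By $(*)$, the functions $\alpha_i(\kappa)$
obtained from the local choices of $\kappa$ patch together to an
invertible section of $\O_{S_i}$.  For $k_i>0$ we have
$H^1(Q,\O(-k_i,-k_i))=0$, so this section is a constant.  Choose a
constant $\kappa\in C^c$ with these values.  By $(*)$ again,
$\Theta_\kappa$ extends to an isomorphism ${\mathcal E}\to{\mathcal E}'$.

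Over $Z_x$ it is a holomorphic map from a sphere to the affine variety of
isomorphisms $E^c_x\to E'^c_x$, so it is a constant $\theta(x)$.  The
section $\theta$ intertwines $\nabla_v-\ii\Phi$ for every unit vector
$v$.  Using $v$ and $-v$, we see that it intertwines both $A$ and $\Phi$.
In particular it has a limit in $L$ along each ray.  That limit is
$\kappa$, because $\theta J(x,e)=J'(x,e)\kappa$.  The unitary part
$\theta(\theta^*\theta)^{-1/2}$ is the required gauge equivalence.
\end{proof}

\section{Bubbling.}\label{sec:bub}
In this section we show that a sequence of holomorphic maps bubbles
precisely where the Hermitian metrics at infinity degenerate.  For
$SU(2)$, bubbling was studied in \cite{JNoCom}, and the monotonicity
used below appears in \cite{NorBou}.

\begin{proposition}\label{th:est}
For all $x\in\H^3$ we have $|\phi_i(x,z)|^2\le\psi_i(z,z)$.  For $x$ in a
compact set we also have
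\[ |\phi_i(x,z)|^2\ge c_1\psi_i(z,z)^{c_2},\]
where $c_1,c_2>0$ depend only on $G$, the compact set, and bounds for
$k_i$ and $|\xi|$.
\end{proposition}
\begin{proof}
The Bogomolny equation gives $\nabla^*\nabla\Phi=0$, so the largest
eigenvalue of $-\ii\Phi$ on $V_i$ is subharmonic and the smallest is
superharmonic.  Hence all eigenvalues lie between the extreme eigenvalues
of $m$, of which the largest is $\omega_i(m)$.  Along the ray $\gamma$
from $x$ to $z$, the vector $\phi=\phi_i(\gamma(t),z)$ satisfies
$\nabla_t\phi=(\omega_i(m)+\ii\Phi)\phi$.  Therefore
\begin{equation}\label{eq:mono}
0\le\frac{d}{dt}|\phi|^2\le c_3|\phi|^2 .
\end{equation}
Since $|\phi|^2\to\psi_i(z,z)$, the first inequality follows.

It shows that the coefficients of the polynomial $\phi_i(y,\cdot)$ are
bounded, independently of $y\in\H^3$.  The coefficients of $\psi_i$ are
bounded by our normalisation.  Take $y=\gamma(t)$ and a geodesic through
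$y$ perpendicular to $\gamma$.  Both of its end-points are within
$O(e^{-t})$ of $z$.  Applying (\ref{eq:psi}) to this geodesic gives
\[ |\phi_i(y,z)|^2\ge\psi_i(z,z)-c_4e^{-t},\]
and we may take $c_4\ge1$.  Choose $t$ so that
$2c_4e^{-t}=\psi_i(z,z)$, and return to $x$ using (\ref{eq:mono}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
A bound on the curvature at infinity bounds each $k_i$.  It also bounds
the Laplacian of $\log\psi_i(z,z)$ on $S^2_\infty$, and hence the
oscillation of this function.  So $\psi_i(z,z)$ has a positive lower
bound.  By Proposition~\ref{th:est}, $|\phi_i(o,z)|$ lies between two
positive constants.  Any sequence therefore has a subsequence along
which the polynomials $\phi_i(o,\cdot)$ converge to polynomials without
zeros.  The holomorphic maps then converge.
\end{proof}

Let $i,j\in I$ be adjacent.  Call two tame monopoles {\em
$ij$-partners} if their asymptotic values are isomorphic and their
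positions differ at some point of $S_i\cap S_j$.

\begin{proposition}\label{th:end}
The maps whose monopoles have an $ij$-partner are not dense in $\Hol_k$.
\end{proposition}
\begin{proof}
Suppose that they are dense.  Then $k_i,k_j>0$.  We first produce a
sequence in which all of the charge at the node $j$ escapes.

Through every point of $G^c/P$ there is a rational curve of degree one in
$\P(V_j)$ and degree zero in the other factors, namely a translate of an
orbit of the $SL(2,\C)$ at node $j$.  Call it a $j$-line.  Since
$\P^1\times G^c/P$ is homogeneous, every stable map of genus zero into it
is a limit of maps with irreducible domain \cite{FuPa}.  Smoothing a
constant map with lines attached, we obtain a map $f_0$ whose charge is
$k$ with $k_j$ replaced by $0$.  Take distinct points $z_1,\dots,z_{k_j}$,
to be specified below, and attach a $j$-line to the graph of $f_0$ over
each of them.  The resulting curve is a limit of graphs of maps
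$f_n\in\Hol_k$.  By density we may assume that each $f_n$ has an
$ij$-partner.

Pass to a subsequence along which the polynomials $\phi_l(o,\cdot)$ and
$\psi_l$ converge.  We use the same symbols for the limits.  By
Proposition~\ref{th:est}, $\max|\phi_l(o,\cdot)|^2\ge c_1$.  For $l\ne j$
the limit $\phi_l(o,\cdot)$ represents a component of $f_0$ of full
degree $k_l$, so it has no zeros.  Moreover the ratio of its smallest and
largest norms depends only on $f_0$.  Hence $\psi_i(z,z)$ has a positive
lower bound that does not depend on the points $z_a$.  The coefficients
of $\psi_i$ are bounded, so we can choose the points so close together
that necessarily
\begin{equation}\label{eq:close}
\psi_i(z_a,z_b)\ne0\quad\text{for all }a,b .
\end{equation}
The limit $\phi_j(o,\cdot)$ vanishes at each $z_a$, since otherwise the
$j$-components of the $f_n$ would converge uniformly near $z_a$.  For
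reasons of degree it has no other zeros.  By Proposition~\ref{th:est},
$\psi_j(z,z)$ vanishes exactly at the points $z_a$, and $\psi_l(z,z)>0$
for $l\ne j$.  These last statements involve only asymptotic values, so
they apply equally to the partners.

Let $p_n=(\zeta_n,w_n)\in S_i\cap S_j$ be a geodesic along which the
$n$th monopole and its partner have different positions.  We may assume
that $p_n\to(\zeta,w)$ in $Q$.  Since $\psi_i(\zeta,w)=0$ we have
$\zeta\ne w$, so there are points $x_n$ on $p_n$ that converge in $\H^3$.
For either sequence of monopoles, and any unitary frames at the $x_n$, we
can pass to limits $\phi_l$ of the polynomials $\phi_l(x_n,\cdot)$.  By
Proposition~\ref{th:est}, $\phi_l$ has no zeros for $l\ne j$, and
\[ \phi_j(z)=\chi(z)\,v ,\]
where $\chi$ is a scalar polynomial with simple zeros at the $z_a$ and
$v\ne0$ is constant.  Now (\ref{eq:psi}) gives
$\chi(\zeta)\overline{\chi(w)}=0$, and (\ref{eq:close}) shows that only
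one factor vanishes.  Reversing the geodesics if necessary, we may assume
that $\chi(w)\ne0$.

Along a subsequence, one of the two sequences of monopoles has position
$s_js_i$ at $p_n$.  We work with that one.  Choose the frame at $x_n$ so
that the holomorphic map at $x_n$ sends $w_n$ to $P$.  Then it sends
$\zeta_n$ into $P^-s_js_iP/P$, and $v$ is a multiple of $v_j$.

Write $V_i=V_i^0\oplus V_i^1$, where $V_i^0$ is the sum of the weight
spaces whose weights differ from $\omega_i$ by sums of simple roots other
than $\alpha_j$, and $V_i^1$ is the sum of the rest.  The subspace
$V_i^1$ is invariant under $P^-$, because $j\in I$.  It contains the
weight space of
$s_js_i\omega_i=\omega_i-\alpha_i+\langle\alpha_i,\alpha_j^\vee\rangle\alpha_j$,
because $i$ and $j$ are adjacent.  Hence $\phi_i(x_n,\zeta_n)\in V_i^1$,
and so $\phi_i(\zeta)\in V_i^1$.

On the other hand, wherever $\chi(z)\ne0$ the limits $\phi_l(z)$ define a
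point $gP$ of $G^c/P$ with $g$ in the stabiliser of the line $\C v_j$.
This stabiliser preserves $V_i^0$.  So $\phi_i(z)\in V_i^0$ for these $z$,
and by continuity for all $z$.  Therefore $\phi_i(\zeta)=0$, a
contradiction.
\end{proof}

\section{Approximate monopoles.}\label{sec:app}
In this section we prove that monopoles depend real analytically on
their holomorphic maps.  As in \cite{NorAsy}, we encode a monopole by a
Hermitian metric and compare it with an approximate solution.  Our
approximation is a twist of a nearby exact monopole, and we correct it by
the implicit function theorem.

Fix $f_0\in\Hol_k$ with monopole $(A,\Phi)$, and pull it back to
$[0,\infty)\times S^2$ by polar coordinates.  Let $b$ be the radial
solution of (\ref{eq:scat}) that equals the given frame at $r=0$.  By
(\ref{eq:comm}), $\nabla_{\bar z}b=0$.  In the frame $b$ the monopole is
recovered from $H=b^*b$ by
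\[ A_r-\ii\Phi=A_{\bar z}=0,\qquad A_r+\ii\Phi=H^{-1}\partial_rH,\qquad
A_z=H^{-1}\partial_zH,\]
and the rest of the Bogomolny equation is
\begin{equation}\label{eq:herm}
B(H):=\partial_r(H^{-1}\partial_rH)+\frac{(1+|z|^2)^2}{\sinh^2r}\,
\partial_{\bar z}(H^{-1}\partial_zH)=0 .
\end{equation}
If $f_0(z)=\kappa P$ with $\kappa\in G$, then $b\kappa e^{mr}$ stays in a
compact subset of $G^c$ in any unitary gauge.  So $H$ stays a bounded
distance from $\kappa e^{-2mr}\kappa^{-1}$ in $G^c/G$.

The linearisation of (\ref{eq:herm}) is a non-zero multiple of the
operator
\[ {\mathcal P}u=-\nabla_r^2u+\frac1{\sinh^2r}\nabla_{S^2}^*\nabla_{S^2}u
-[\Phi,[\Phi,u]]\]
on Hermitian sections $u$ of the adjoint bundle.  Let ${\mathcal
P}_0=-\partial_r^2-\sinh^{-2}r\,\Delta_{S^2}$ be its scalar analogue.
A bounded function $\sigma\ge0$ with ${\mathcal P}_0\sigma\le0$ that tends
to $0$ as $r\to0$ is dominated by every positive multiple of $r$, and so
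vanishes.  We refer to this as the maximum principle.

Let ${\mathcal C}^n$ be the H\"older space $C^{n,1/2}$ for the hyperbolic
metric multiplied by $\coth^2r$.  This metric is cylindrical near $r=0$.
Choose $\epsilon>0$ smaller than $c$ and than every positive eigenvalue of
$\ad m$.  Put $\beta(r)=(1-e^{-\epsilon r})^{1/2}$ and
\[ X_2=\{u\in\beta\,{\mathcal C}^2\ :\ \nabla u,\ [\Phi,u]\in e^{-\epsilon
r}{\mathcal C}^1\},\qquad X_0=e^{-\epsilon r}\beta^{-3}{\mathcal C}^0 .\]

\begin{lemma}\label{th:iso}
${\mathcal P}:X_2\to X_0$ is an isomorphism.
\end{lemma}
\begin{proof}
The operator is bounded.  Kato's inequality ${\mathcal
P}_0|u|\le|{\mathcal P}u|$ and the maximum principle show that it is
injective.  Given $y\in X_0$, solve ${\mathcal P}u=y$ on $[1/n,n]\times
S^2$ with zero boundary values.  Since ${\mathcal P}_0\beta=-\beta''$ is
comparable to $e^{-\epsilon r}\beta^{-3}$, these solutions are bounded by a
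fixed multiple of $\beta$.  By Schauder estimates a subsequence converges
to a solution $u\in\beta\,{\mathcal C}^2$.  It remains to prove the decay
of $\nabla u$ and $[\Phi,u]$.

In a local trivialisation of $E_\infty$, the difference between
${\mathcal P}$ and ${\mathcal P}_0+(\ad m)^2$ is a first order operator
with coefficients $O(e^{-cr})$.  Let $v$ be a component of $u$ in an
eigenspace of $\ad m$ with eigenvalue $\mu$, multiplied by a cut-off
function of $z$.  Then $v$ is bounded and $({\mathcal P}_0+\mu^2)v\in
e^{-\epsilon r}{\mathcal C}^0$ for large $r$.

If $\mu\ne0$, comparison with $c'e^{-\epsilon r}+c''r$ for $c''\to0$ gives
$v=O(e^{-\epsilon r})$.  Hence $v\in e^{-\epsilon r}{\mathcal C}^2$.

If $\mu=0$, regard $\rho=e^{-r}$ as the radius on a small disc in
${\mathbb R}^2$, and $v$ as a function on the product of the disc with
$S^2$.  It satisfies
\[ \Big(\Delta_{{\mathbb R}^2}+\frac4{(1-\rho^2)^2}\Delta_{S^2}\Big)v
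=O(\rho^{\epsilon-2})\qquad(\rho\ne0).\]
The operator is smooth and elliptic in four dimensions.  The integral of
$\rho^{\epsilon-2}$ over any ball of radius $s$ is $O(s^{2+\epsilon})$, so
the potential of the right hand side is H\"older continuous with exponent
$\epsilon$.  The difference between $v$ and this potential is a bounded
solution of the homogeneous equation, so it is smooth across the
codimension two set $\rho=0$.  Thus $v$ oscillates by $O(e^{-\epsilon r})$
on hyperbolic balls of radius one.  Schauder estimates, applied to $v$
minus a constant, give $dv\in e^{-\epsilon r}{\mathcal C}^1$.

Since $|A|$ and $|\Phi-\xi|$ are $O(e^{-cr})$ in the hyperbolic norm, with
their derivatives, the two cases together give $u\in X_2$.
\end{proof}

\begin{proposition}\label{th:an}
For $f$ near $f_0$, the monopole $(A_f,\Phi_f)$ of $f$ can be placed on
the bundle $E$ over $\H^3\setminus\{o\}$ so that the following hold.  On
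each region $r\ge r_0>0$, the difference $(A_f-A,\Phi_f-\Phi)$ is a real
analytic function of $f$ with values in $e^{-\epsilon r}{\mathcal C}^1$.
The radial solution $b_f$ is real analytic in $f$, with values in the
continuous frames over any compact set.
\end{proposition}
\begin{proof}
Write $f=\gamma_ff_0$, where $\gamma_f(z)\in G$ is the exponential of the
unique small vector that is orthogonal to the stabiliser of $f_0(z)$ and
moves $f_0(z)$ to $f(z)$.  It is real analytic in $(f,z)$.  For $u\in X_2$
put $b_{f,u}=e^ub\gamma_f^{-1}$.  Let $(A_{f,u},\Phi_{f,u})$ be the unitary
pair on $E$ whose operators $\nabla_r-\ii\Phi$ and $\nabla_{\bar z}$
annihilate $b_{f,u}$.  These operators are
\[ e^u(\nabla_r-\ii\Phi)e^{-u},\qquad e^u(\nabla_{\bar z}+\eta)e^{-u},\qquad
\text{where }\eta=b\,\gamma_f^{-1}(\partial_{\bar z}\gamma_f)\,b^{-1}.\]

Let $g(r,z)$ be the family of solutions for $(A,\Phi)$ used in
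Section~\ref{sec:hol}.  Then $g(0,z)$ is a lift of $f_0$ and
$\gamma_f\,g(0,z)$ is a lift of $f$.  Both maps are holomorphic, so
$\eta=g\eta_0g^{-1}$ with $\eta_0(z)$ in the Lie algebra of $P$.  Since
$ge^{mr}$ and $e^{-mr}\eta_0e^{mr}$ are bounded with all their derivatives
in $r$ and $z$, so is $\eta$.  In particular $\eta\,d\bar z\in
e^{-r}{\mathcal C}^1$.  It follows from the definition of $X_2$ that, for
$r\ge r_0$, the difference $(A_{f,u}-A,\Phi_{f,u}-\Phi)$ is an analytic
function of $(f,u)$ with values in $e^{-\epsilon r}{\mathcal C}^1$.

Put ${\mathcal B}(f,u)=b_{f,u}B(b_{f,u}^*b_{f,u})b_{f,u}^{-1}$.  Up to a
constant factor this is the radial component of $*F-d_A\Phi$ for our pair.
By the last paragraph it is analytic with values in $e^{-\epsilon
r}{\mathcal C}^0$ for $r\ge r_0$.  Near $r=0$, the function $\sinh^2r\,{\mathcal
B}(f,0)$ is smooth up to $r=0$.  It vanishes there, because the
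connections $d$ and $d+\gamma_f^{-1}d\gamma_f$ on $\{0\}\times S^2$ are
both flat.  So ${\mathcal B}(f,0)=O(1/r)$.  Also $r^2({\mathcal
B}(f,u)-{\mathcal B}(f,0))$ is an analytic expression in $u$ and its first
two cylindrical derivatives, with bounded coefficients, that vanishes at
$u=0$.  Hence ${\mathcal B}$ is an analytic map into $X_0$.  By
Lemma~\ref{th:iso} and the implicit function theorem, there is a solution
$u_f\in X_2$ of ${\mathcal B}(f,u_f)=0$ that is analytic in $f$.

Put $b_f=b_{f,u_f}$ and $H_1=b_f^*b_f$, and let $H_2$ be the Hermitian
metric of the monopole that Theorem~\ref{th:JN} assigns to $f$.  Both
solve (\ref{eq:herm}) and tend to $1$ as $r\to0$.  Both stay a bounded
distance from $\kappa e^{-2mr}\kappa^{-1}$, where now $f(z)=\kappa P$.  In
a faithful representation of dimension $d$, Donaldson's function
\[ \sigma=\tr H_1^{-1}H_2+\tr H_2^{-1}H_1-2d\]
satisfies ${\mathcal P}_0\sigma\le0$; see \cite{Don} and
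\cite[Section 5]{NorAsy}.  By the maximum principle $H_1=H_2$.  So we have
constructed the monopole of $f$, with its radial solution $b_f$.
\end{proof}

For $x\ne o$, a frame at $o$ determines a unitary frame at $x$, namely
the unitary part of $b(x)$.  Taking the holomorphic map at $x$ in this
frame defines a $G$-equivariant bijection of $\Hol_k$, which we call the
change of base point.

\begin{corollary}\label{th:cont}
(a) In the gauge of Proposition~\ref{th:an}, $J_f(x,e)$ is analytic in
$f$ and jointly continuous in $(f,x,e)$, for rays that miss $o$.
Similarly $J_f(o,e)$, in the given frame, is analytic in $f$ and jointly
continuous in $(f,e)$.

(b) The polynomials $\psi_i$ depend continuously on $f$.

(c) A change of base point is real analytic.

(d) The pairs $(f,p)\in\Hol_k\times Z$ whose position lies in a given
closed union of double cosets form a closed set.
\end{corollary}
\begin{proof}
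The first part of (a) follows from Proposition~\ref{th:an} and
Lemma~\ref{th:lev}.  For the second part,
$J_f(o,e)=b_f(x)^{-1}J_f(x,e)e^{-m}$ with $x=(1,z)$.

For (b), the polynomial $\phi_i(o,\cdot)$ is determined by $f$ up to
scale, and $\psi_i(z,z)=|\phi_i(o,z)|^2/|J_f(o,e)v_i|^2$ for a unitary
frame $e$ over $z$.

For (c), the values of the holomorphic map at $x$ are analytic in $f$
at all but one point of the sphere, by (a).  A map of charge $k$ is an
analytic function of its values at sufficiently many points, because each
of its polynomials spans the solution space of a linear system of
constant rank.

Part (d) follows from (a) near geodesics that miss $o$, and then from (c)
near the others.
\end{proof}

\section{Generic monopoles.}\label{sec:gen}
In this section we prove Theorem~\ref{th:main}.  We first remove a set of
codimension two.  On what remains, we show that if monopoles with
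$ij$-partners filled an open set then they would fill everything, contrary
to Proposition~\ref{th:end}.

Dimensions are real dimensions.  The sets that occur are countable
unions of relatively compact subanalytic sets \cite{BiMi}.  This class is
preserved by analytic images and preimages, and the usual inequalities
hold between the dimensions of a set, its image and its fibres.  A closed
set of this kind of codimension at least two does not disconnect a
manifold.

\begin{lemma}\label{th:wild}
The set ${\mathcal W}\subset\Hol_k$ of maps whose monopoles are not tame
is closed and has codimension at least two.
\end{lemma}
\begin{proof}
Geodesics with position of length at least three lie on the spectral
curves.  By Corollary~\ref{th:cont}(b) these stay in a compact subset of
$Z$ when $f$ varies in a compact set.  So ${\mathcal W}$ is closed by
Corollary~\ref{th:cont}(d).

Let ${\mathcal W}_x$ be the set of maps for which such a geodesic passes
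through $x$.  Consider a geodesic $(z,w)$ through $o$, and write
$f(w)=g_1P$ and $f(z)=g_2P$ with $g_1,g_2\in G$.  If $f$ is replaced by
$hf$ with $h\in G^c$, the position becomes the double coset of
$g_1^*h^*hg_2$.  The map $h\mapsto h^*hg_2P$ to $G^c/P$ is a submersion at
$h=1$, because the Hermitian elements and any parabolic subalgebra together
span ${\mathfrak g}^c$.  So the pairs $(f,z)$ with a given position $s$
form a submanifold of $\Hol_k\times S^2$ whose codimension is twice the
length of $s$.  Hence ${\mathcal W}_o$ has codimension at least $6-2=4$.

By Corollary~\ref{th:cont}(c), used with base point $x$, each ${\mathcal
W}_x$ is an analytic image of ${\mathcal W}_o$.  Rotations about $o$ act
analytically on $\Hol_k$.  So the union of the ${\mathcal W}_x$ over a
sphere centred at $o$ has codimension at least two.  Every geodesic meets
such a sphere of integer radius.
\end{proof}

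Fix $z_0$, and let ${\mathcal M}=\{f\in\Hol_k:f(z_0)=P\}$.  Then
$\Hol_k=G\times_K{\mathcal M}$, so ${\mathcal M}$ is a connected complex
manifold.  A unitary frame $e_0\in E_\infty$ over $z_0$ determines a
unitary frame $b_0$ at $o$ by the condition that $J(o,e_0)=b_0lU$ with
$l\in L$ positive Hermitian.  This identifies ${\mathcal M}$,
$K$-equivariantly, with the set of monopoles of charge $k$ framed at $z_0$.

By Corollary~\ref{th:cont}(a) and the polar decomposition, the frame $e_0$
is analytic in $f\in{\mathcal M}$.  Hence so is $D_f(z)$, for each $z$
other than $z_0$ and its antipode.  Put
\[ {\mathcal R}=\{(f,f')\in{\mathcal M}\times{\mathcal M}\ :\ D_f=D_{f'}\}.\]
By Lemma~\ref{th:dia} this is the relation of having the same framed
asymptotic value.  It has the following properties.

(R1) It is a closed analytic set, since it is the common zero set of a
family of analytic functions on ${\mathcal M}\times{\mathcal M}$ \cite{WhBr}.

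(R2) Its projections to ${\mathcal M}$ are proper.  Indeed, if $f$ stays in
a compact set, then the common polynomials $\psi_i$ are bounded below on
the diagonal, and the proof of Theorem~\ref{th:compact} applies to $f'$.

(R3) Each equivalence class is invariant under $C$ and contains only
finitely many $C$-orbits of tame monopoles.  This follows from
Lemma~\ref{th:finite} and Proposition~\ref{th:recon}.

Let $\bar C$ be the quotient of $C$ that acts effectively on ${\mathcal
M}$, and put $d=\dim\bar C$.  Let $\Sigma\subset{\mathcal M}$ be the
closed set of maps that are not tame or have non-trivial stabiliser in
$\bar C$.  Let $\hat\Sigma$ be the union of the equivalence classes that
meet $\Sigma$.

\begin{lemma}\label{th:sat}
The set $\hat\Sigma$ is closed and has codimension at least two.
\end{lemma}
\begin{proof}
It is closed by (R2).  Let $\Sigma_s\subset\Sigma$ be the subset where the
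stabiliser has dimension $s$.  We claim that $\Sigma_s$ has codimension at
least $2+s$.  For $s=0$ this follows from Lemma~\ref{th:wild}, because the
fixed sets of non-trivial finite subgroups are proper complex submanifolds.

Let $s>0$ and $f\in\Sigma_s$, and let $C'\subset C$ be the identity
component of the stabiliser of $f$.  The map $f$ defines subbundles
$\underline{\mathfrak u}\subset\underline{\mathfrak p}$ of the trivial
bundle $\P^1\times{\mathfrak g}^c$, with fibres conjugate to the Lie
algebras of $U$ and $P$.  The tangent space to ${\mathcal M}$ is
$H^0(\P^1,{\mathcal T}(-z_0))$, where ${\mathcal T}={\mathfrak
g}^c/\underline{\mathfrak p}$.  Decompose these bundles into weights $\chi$
for $C'$.  The action on $\underline{\mathfrak p}/\underline{\mathfrak u}$
is trivial at $z_0$, hence everywhere.  So for $\chi\ne0$ we have
${\mathcal T}_\chi={\mathfrak g}^c_\chi/\underline{\mathfrak u}_\chi$,
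while the Killing form gives ${\mathcal T}_{-\chi}=\underline{\mathfrak
u}_\chi^*$.  These two bundles have the same degree.  They are globally
generated, so this degree is the multiplicity of both $\chi$ and $-\chi$
in the tangent space.  The weights of the tangent space span a space of
dimension $s$, because $\bar C$ acts effectively on the connected manifold
${\mathcal M}$.  There are therefore at least $2s$ non-zero weights, and
the fixed set of $C'$ has codimension at least $4s\ge2+s$ near $f$.  As
$C$ has only countably many subtori, the claim follows.

Now consider ${\mathcal R}\cap(({\mathcal M}\setminus\Sigma)\times\Sigma_s)$.
By (R3) its fibres over $\Sigma_s$ have dimension at most $d$.  Its
non-empty fibres over the first factor contain orbits of dimension $d-s$.
So its image in the first factor has dimension at most
$\dim\Sigma_s+s\le\dim{\mathcal M}-2$.  These images cover
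$\hat\Sigma\setminus\Sigma$.
\end{proof}

The last ingredient says that a real analytic set cannot come to an end
in codimension one.

\begin{lemma}\label{th:onto}
Let $X$ be a real analytic set of dimension $n$, and let $N$ be a
connected $n$-manifold.  Every proper, locally injective, continuous map
$\pi:X\to N$ is onto.
\end{lemma}
\begin{proof}
Let $X_n$ be the set of points at which $X$ has dimension $n$.  It is
closed and non-empty, so $\pi(X_n)$ is closed and non-empty.  We show that
it is open.  Given $x\in X_n$, choose an open neighbourhood $Y$ such that
$\pi$ is injective on the compact set $\bar Y$.  Choose an open ball
$\Omega$ about $\pi(x)$ that misses $\pi(\partial Y)$.  Then $\pi$ maps
$Y'=Y\cap\pi^{-1}(\Omega)$ homeomorphically onto a closed subset of
$\Omega$.

By the theorem of Borel and Haefliger \cite{BoHa}, $X$ carries a class in
the Borel--Moore homology group $H_n(X;\Z/2)$ that is non-zero near every
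regular point of dimension $n$.  So the $n$th Borel--Moore group of $Y'$ is
non-zero.  That group vanishes for every proper closed subset of $\Omega$.
Hence $\pi(Y')=\Omega$.  Then $Y'$ is a topological $n$-manifold, so
$Y'\subset X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{th:sat}, the quotient ${\mathcal N}=({\mathcal
M}\setminus\hat\Sigma)/\bar C$ is a connected analytic manifold.  Let $n$
be its dimension.  The relation ${\mathcal R}$ descends to an analytic
subset $\bar{\mathcal R}\subset{\mathcal N}\times{\mathcal N}$.  Its first
projection $\pi$ is proper by (R2), since $\hat\Sigma$ is a union of
classes.  It has finite fibres by (R3), so $\dim\bar{\mathcal R}\le n$.
For adjacent $i,j\in I$, let $\bar{\mathcal R}_{ij}\subset\bar{\mathcal R}$
be the set of pairs of $ij$-partners.  By Proposition~\ref{th:recon}, the
union of the $\bar{\mathcal R}_{ij}$ is the complement of the diagonal in
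$\bar{\mathcal R}$.

Each $\bar{\mathcal R}_{ij}$ is open and closed in $\bar{\mathcal R}$.  To
see this, consider a convergent sequence in ${\mathcal N}$.  Points of
$S_i\cap S_j$ can accumulate only at points of the limiting intersection.
Every point of the limiting intersection arises in this way, because it is
an isolated intersection of two complex curves.  By
Corollary~\ref{th:cont}(d) and tameness of the limit, the position along a
convergent sequence of such points is eventually equal to the position at
the limit.  So a convergent sequence in $\bar{\mathcal R}$ eventually
consists of $ij$-partners if its limit does, and eventually contains none
if its limit does not.

It follows that $\pi$ is locally injective.  For if $(f_a,f'_a)$ and
$(f_a,f''_a)$ converge to the same point of $\bar{\mathcal R}$, then
$(f'_a,f''_a)\in\bar{\mathcal R}$ converges to the diagonal.  It eventually
lies in no $\bar{\mathcal R}_{ij}$, and then $f'_a=f''_a$ in ${\mathcal N}$.

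Suppose that some $\bar{\mathcal R}_{ij}$ has dimension $n$.  By
Lemma~\ref{th:onto} it maps onto ${\mathcal N}$.  Then every monopole in
the dense set $G\cdot({\mathcal M}\setminus\hat\Sigma)\subset\Hol_k$ has an
$ij$-partner, contrary to Proposition~\ref{th:end}.  So each
$\pi(\bar{\mathcal R}_{ij})$ is a closed set of dimension less than $n$.
Let ${\mathcal X}\subset{\mathcal M}$ be the union of $\hat\Sigma$ and the
preimages of these sets.  It is closed and has positive codimension.  It is
invariant under $K$, because $K$ commutes with $C$ and, acting on both
factors, preserves ${\mathcal R}$.  Thus $G\cdot{\mathcal
X}=G\times_K{\mathcal X}$ is a closed subset of $\Hol_k$ of measure zero.

Let $(A,\Phi)$ lie outside this subset, and let $(A',\Phi')$ be as in the
theorem.  By Lemma~\ref{th:dia}, applied at a point of the given open set,
the two asymptotic values are isomorphic over all of $S^2_\infty$.  In
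particular the charges are equal.  Corresponding frames at $z_0$ give a
pair $(f,f')\in{\mathcal R}$ with $f\notin{\mathcal X}$.  Its image in
$\bar{\mathcal R}$ lies in no $\bar{\mathcal R}_{ij}$, so $f$ and $f'$ lie in
the same $C$-orbit.  The monopoles are therefore gauge equivalent.
\end{proof}

\section{Comparison with Euclidean monopoles.}\label{sec:com}
Lemma~\ref{th:ext} and Proposition~\ref{th:est} both use geodesics that
lie entirely in a small neighbourhood of one point at infinity.  The first
uses them to continue the scattering data to the sphere at infinity, and
the second to bring information from that sphere back into the interior.
The two ends of a Euclidean line are always antipodal, so neither argument
has a Euclidean counterpart.  Euclidean monopoles have spectral curves, but
their asymptotic values see only the degrees of those curves.

When the mass is regular, $K$ is a torus, and by Lemma~\ref{th:ext} the
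asymptotic value of a hyperbolic monopole carries the same information as
the curves $S_i$.  Theorem~\ref{th:main} then says that a generic
hyperbolic monopole is determined by its spectral curves alone, without
the division of their intersection points that forms part of the spectral
data of \cite{Mur}.  That statement does make sense for Euclidean
monopoles.  We have not proved it in that case, since our proof of
Proposition~\ref{th:end} depends on Proposition~\ref{th:est}.

\end{document}
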